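\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\newtheorem*{theorem-non}{Theorem}
\newtheorem*{corollary-non}{Corollary}
\newtheorem{lmm}[subsection]{Lemma}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{context}[subsection]{Context}
\newtheorem{ex}[subsection]{Example}
\newtheorem{rmk}[subsection]{Remark}

\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Vu}{\mathrm{V}}
\newcommand{\Sing}{\mathbf{Sing}}
\newcommand{\Singc}{\mathbf{Sing}^{\mathrm{coh}}}
\newcommand{\Coh}{\mathbf{Coh}^{b}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\QCoh}{\mathbf{QCoh}}
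\newcommand{\MF}{\mathbf{MF}}
\newcommand{\dgcat}{\mathbf{dgCat}^{\mathrm{idm}}_S}
\newcommand{\RG}{\mathrm{R}\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\title[Coherent matrix factorizations and a reducible divisor]{On coherent matrix factorizations\\ and a reducible divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Pippi's theorem, which identifies coherent matrix factorizations on a complete intersection with the singularities of a hypersurface, as part of an equivalence of exact sequences of dg categories. Cohomological operators and Grothendieck duality are replaced by the exact sequence $0\to R/(T)\to R/(sT)\to R/(s)\to 0$. Orlov's reduction of codimension, an input of the original argument, is proved along the way.
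\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A matrix factorization of a function $s$ on a scheme $Z$ is a pair of vector bundles, with maps in both directions whose composites are multiplication by $s$. Suppose that $s$ is not a zero divisor and let $i:Z^+\to Z$ be its zero scheme. For regular $Z$, the work of Eisenbud (\cite{ei80}), Buchweitz (\cite{bu21}) and Orlov (\cite{or04}) relates matrix factorizations to the dg category of singularities
\[
\Sing(Z^+)=\frac{\Coh(Z^+)}{\Perf(Z^+)}.
\]
For singular $Z$, one may allow coherent sheaves in place of vector bundles. Efimov and Positselski (\cite{ep15}) showed that these coherent matrix factorizations correspond to the further quotient
\[
\Singc(Z,s)=\frac{\Sing(Z^+)}{\langle i^*\Sing(Z)\rangle}.
\]
The main result of Pippi's paper \cite{pi23} says that, for a complete intersection $Z$, this quotient is again the dg category of singularities of a scheme. The purpose of this note is to give a simpler proof.

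To state the result, let $X$ be a regular noetherian scheme over an affine base $S$. Let $\Ec$ be a vector bundle and $\Lc$ a line bundle on $X$, and let $p^+=(p,s)$ be a regular section of $\Ec^+=\Ec\oplus\Lc$. Consider the zero schemes and the projective bundles
\[
Z^+=\Vu(p^+)\xrightarrow{\ i\ }Z=\Vu(p)\xrightarrow{\ g\ }X,
\]
\[
P=\Proj_X\Sym\Ec\ \subseteq\ P^+=\Proj_X\Sym\Ec^+ .
\]
The sections $p$ and $p^+$ define sections $W_p$ and $W_{p^+}$ of $\Oc(1)$ on $P$ and $P^+$. Put
\[
H^+=\Vu(W_{p^+}),\qquad H=\Vu(W_p)=H^+\cap P,
\]
and let $h:H^+\to X$ be the projection. The scheme $H^+$ contains the two projective bundles $B^+=P^+\times_XZ^+$ and $B=P\times_XZ$. The resulting maps
\[
Z^+\xleftarrow{\ q\ }B^+\xrightarrow{\ k\ }H^+,\qquad\qquad Z\xleftarrow{\ \pi\ }B\xrightarrow{\ j\ }H^+
\]
give two functors $\Phi=k_*q^*$ and $\Psi=j_*\pi^*$. Our proof rests on the following relation between them.

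\begin{theorem-non}{\textup{\textbf{\ref{key}}}}
For $F\in\Coh(Z)$ there is a natural fiber sequence
\[
\Psi(F\otimes\Lc^\vee)\longrightarrow h^*g_*F\longrightarrow\Phi(i^*F),
\]
and its middle term is perfect.
\end{theorem-non}

The reason is that over $Z$ the equation of $H^+$ factors as $sT$, where $T$ is the equation of $P$ in $P^+$. The two factors cut out $B^+$ and $B$. We shall also see, by one d\'evissage applied twice, that the image of $\Phi$ generates $\Sing(H^+)$ and that the image of $\Psi$ generates the subcategory $\Sing_H(H^+)$ of objects supported on $H$. A Koszul resolution shows that $\Phi$ is fully faithful. These facts give \cite[Corollary 3.20]{pi23}:

\begin{corollary-non}{\textup{\textbf{\ref{main}}}}
The functor $\Phi$ induces an equivalence $\Upsilon:\Sing(Z^+)\to\Sing(H^+)$, which extends to an equivalence of exact sequences in $\dgcat$:
\[
\begin{CD}
\langle i^*\Sing(Z)\rangle @>>> \Sing(Z^+) @>>> \Singc(Z,s)\\
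@VV{\simeq}V @V{\Upsilon}V{\simeq}V @VV{\simeq}V\\
\Sing_H(H^+) @>>> \Sing(H^+) @>>> \Sing(H^+-H).
\end{CD}
\]
\end{corollary-non}

Our hypotheses include those of \cite{pi23}. There is no base field, $\Lc$ is arbitrary, and $X$ need not be quasi-projective. See Remark \ref{derived} for the comparison with derived zero loci.

\begin{rmk}
The proof in \cite{pi23} starts from the theorem of Orlov (\cite{or06}, see also \cite{bw15}) that $\Upsilon$ is an equivalence, which it uses for both $p$ and $p^+$. It compares two adjunctions by a computation with $!$-pullbacks and relative dualizing complexes. It then attaches a cohomological operator to each adjunction, determines the torsion objects of both operators, and relates torsion to support.

The equivalence in the right column is also a form of derived Kn\"orrer periodicity. In that form it was proved by Hirano (\cite[Theorem 1.2]{hi17}) for smooth quasi-projective varieties over an algebraically closed field of characteristic zero, allowing a reductive group action. Hirano's proof also builds on \cite{or06}, and uses the theory of derived functors on factorization categories. The graded case with zero potential is due to Isik (\cite{is13}) and Shipman (\cite{sh12}).

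The argument below needs no Grothendieck duality, no cohomological operators and no factorization categories, and it does not assume Orlov's theorem. A reader who grants that theorem, as \cite{pi23} does, may skip the proof of Theorem \ref{orlov}, which is the longest one in this note.
\end{rmk}

\begin{rmk}
Section \ref{sec2} combines known ideas. Lemma \ref{loc} is, up to hypotheses, \cite[Theorem 1.3]{ch10}, which extends results of \cite{or04} and \cite{or11}. The vanishing \eqref{bott} and the identification of twists with shifts both appear in \cite[\S2]{or06}. Testing full faithfulness locally on the structure sheaf, and generating by sheaves on the singular locus, are familiar from proofs of Kn\"orrer periodicity (see \cite{sh12}, \cite[\S3]{ads15}). The formula in $\Sing(H^+)$ implied by Theorem \ref{key} is that of \cite[Theorem 2.10]{pi23}. Our contribution is to read it off from a reducible divisor, before taking any quotient, and to pass from it directly to the main result.
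\end{rmk}

\begin{center}
\textit{Conventions and notations}
\end{center}
\begin{itemize}
\item Schemes, zero schemes and fiber products are classical. Functors are derived, and $\QCoh$ is the unbounded derived category. We omit pullbacks of vector bundles from the notation.
\item A section of a vector bundle is \emph{regular} if, at each of its zeros, its coordinates in a local frame form a regular sequence. On a noetherian scheme this does not depend on the frame or on its ordering.
\item Quotients are taken in $\dgcat$, the $\infty$-category of $S$-linear dg categories up to Morita equivalence. On homotopy categories they are idempotent completions of Verdier quotients, and equivalences can be checked there. An \emph{exact sequence} consists of the inclusion of a thick subcategory followed by the quotient by it.
\item ``Generated'' means generated as a thick subcategory, and is written $\langle-\rangle$.
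\item For a closed subset $A\subseteq Y$, we write $\Sing_A(Y)$ for the kernel of the restriction $\Sing(Y)\to\Sing(Y-A)$.
\end{itemize}

\section{Reduction of codimension}\label{sec2}

\begin{context}\label{ctx}
Let $X$ be a regular noetherian $S$-scheme and let $p^+$ be a regular section of a vector bundle $\Ec^+$ of rank $m+1$. No decomposition of $\Ec^+$ is needed in this section. Define $Z^+$, $P^+$, $H^+$, $B^+$ and $\Phi=k_*q^*$ as in the introduction. On $P^+$ we have the tautological sequence
\begin{equation}\label{euler}
0\to\Nc\to\Ec^+\to\Oc(1)\to0,
\end{equation}
and $W=W_{p^+}$ is the image of $p^+$ in $\Oc(1)$.
\end{context}

Besides the projection formula and Tor-independent base change, we use three general facts.

\begin{itemize}
\item[(A)] Let $U$ be an open subset of a noetherian scheme $Y$. Then $\Coh(U)$ is the quotient of $\Coh(Y)$ by the complexes which are acyclic on $U$ (\cite[Theorem 3.2]{mi91}, applied as in \cite[Lemma 2.2]{ch10}). For every perfect complex $Q$ on $U$, the complex $Q\oplus Q[1]$ extends to a perfect complex on $Y$ (\cite[5.2.2]{tt90}).
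\item[(B)] Let $\rho:C\to Y$ be the projective bundle of a vector bundle of rank $n+1$ on a noetherian scheme. Then $\rho_*$ preserves perfect complexes, $\rho_*\Oc_C\simeq\Oc_Y$, and $\rho_*\Oc(-a)\simeq0$ for $1\le a\le n$. The sheaves $(\rho^*F)(a)$, with $F$ coherent on $Y$ and $a\in\mathbb Z$, generate $\Coh(C)$ (\cite[\S8.1]{qu73}).
\item[(C)] Let $\mathcal A$ and $\mathcal P$ be strictly full triangulated subcategories of a triangulated category $\mathcal T$. If every map from an object of $\mathcal P$ to an object of $\mathcal A$ factors through an object of $\mathcal A\cap\mathcal P$, then $\mathcal A/(\mathcal A\cap\mathcal P)\to\mathcal T/\mathcal P$ is fully faithful (\cite[Proposition 10.2.6]{ks06}).
\end{itemize}

\begin{lmm}\label{geom}
The section $W$ is not a zero divisor and $H^+-B^+$ is regular. Moreover, $B^+$ is the zero scheme of a regular section of $\Nc$ on $H^+$.
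\end{lmm}

\begin{proof}
Over $X-Z^+$ the section $p^+$ vanishes nowhere, so $W$ cuts out a bundle of hyperplanes. This bundle is $H^+-B^+$. It is smooth over $X$, hence regular.

The pullback of $p^+$ to $P^+$ has zero scheme $B^+$, and it is regular by flatness. By \eqref{euler}, its restriction to $H^+$ is a section $\nu$ of $\Nc$. In a local splitting of \eqref{euler}, the components of $p^+$ are $W$ and a lift of $\nu$. So at the points of $B^+$ the section $W$ is not a zero divisor and $\nu$ is regular.
\end{proof}

In particular, $k$ is a regular embedding. Since $q$ is flat, $\Phi$ preserves both $\Coh$ and $\Perf$, and induces a dg functor
\[
\Upsilon:\Sing(Z^+)\to\Sing(H^+).
\]

\begin{lmm}\label{loc}
Let $A$ be a closed subset of a noetherian scheme $Y$. Then $\Sing_A(Y)$ is generated by the coherent sheaves supported on $A$, and the following sequence is exact:
\[
\Sing_A(Y)\to\Sing(Y)\to\Sing(Y-A).
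\]
\end{lmm}

\begin{proof}
By (A), $\Sing(Y-A)$ is obtained from $\Coh(Y)$ by killing first the coherent sheaves supported on $A$ and then the objects of $\Perf(Y)$. Taking the two quotients in the other order gives both claims.
\end{proof}

The next proposition provides generators for both of the categories that we need.

\begin{prop}\label{gen}
Let $A\subseteq H^+$ be a closed subset and $Y\subseteq X$ a closed subscheme. Let $\iota:C\to H^+$ be a closed subscheme which is a projective subbundle of $P^+\times_XY$, with projection $\rho:C\to Y$. Assume that $A\cap B^+\subseteq C\subseteq A$ as sets. Then $\Sing_A(H^+)$ is generated by the sheaves $\iota_*\rho^*F$, with $F$ coherent on $Y$.
\end{prop}

\begin{proof}
By Lemma \ref{geom}, $H^+$ is regular at every point of $A-C$. A coherent sheaf on $H^+-C$ supported on $A-C$ is therefore perfect. By Lemma \ref{loc}, the restriction $\Sing(H^+-C)\to\Sing(H^+-A)$ is an equivalence, so
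\[
\Sing_A(H^+)=\Sing_C(H^+).
\]
This category is generated by the coherent sheaves supported on $C$. Filtering by powers of the ideal of $C$, we see that coherent $\Oc_C$-modules suffice. By (B), the sheaves $(\iota_*\rho^*F)(a)$ suffice.

It remains to remove the twists. Let $u:H^+\to P^+$ be the inclusion and let $M$ be a coherent sheaf on $H^+$. The complex $u^*u_*M$ is perfect, because $P^+$ is regular. Since $W$ acts by zero on $M$, its cohomology sheaves are $M$ in degree $0$ and $M(-1)$ in degree $-1$. Hence $M\simeq M(-1)[2]$ in $\Sing(H^+)$, and so $M(a)\simeq M[2a]$ for all $a\in\mathbb Z$.
\end{proof}

\begin{thm}[Orlov]\label{orlov}
The dg functor $\Upsilon$ is an equivalence in $\dgcat$.
\end{thm}

\begin{proof}
By Proposition \ref{gen} with $(A,C,Y)=(H^+,B^+,Z^+)$, the image of $\Upsilon$ generates $\Sing(H^+)$. We must show that $\Upsilon$ is fully faithful.

The exterior powers of \eqref{euler} give exact sequences
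\[
0\to\Lambda^{b+1}\Nc\to\Lambda^{b+1}\Ec^+\to(\Lambda^b\Nc)(1)\to0.
\]
Twisting and splicing them, we resolve $\Lambda^a\Nc$ by the bundles $(\Lambda^{a+t}\Ec^+)(-t)$ with $1\le t\le m+1-a$. By (B),
\begin{equation}\label{bott}
q_*\Lambda^a\Nc\simeq0\qquad\text{for }a\ge1.
\end{equation}

We claim that $\RHom(F,G)\to\RHom(\Phi F,\Phi G)$ is invertible for all $F,G\in\QCoh(Z^+)$. As $\Phi$ commutes with restriction to open subsets of $X$, Mayer--Vietoris reduces the claim to affine $X$. Every $F$ is then built from $\Oc_{Z^+}$ by shifts, cones and direct sums. Since $\Phi$ preserves these operations, we may take $F=\Oc_{Z^+}$. By Lemma \ref{geom}, $\Phi\Oc_{Z^+}=k_*\Oc_{B^+}$ has a Koszul resolution on $H^+$ with terms $\Lambda^a\Nc^\vee$, $0\le a\le m$. By adjunction and the projection formula,
\[
\RHom(\Lambda^a\Nc^\vee,\Phi G)\simeq\RG\bigl(Z^+,(q_*\Lambda^a\Nc)\otimes G\bigr),
\]
which vanishes for $a\geq1$. Hence the second arrow in
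\[
\RG(Z^+,G)\to\RHom(\Phi\Oc_{Z^+},\Phi G)\to\RHom(\Oc_{H^+},\Phi G)=\RG(B^+,q^*G)
\]
is invertible. The composite is pullback along $q$, which is invertible because $q_*\Oc_{B^+}\simeq\Oc_{Z^+}$. This proves the claim.

We now pass to the quotients. For $Q\in\Perf(H^+)$, the complex $Q'=(q_*k^*Q^\vee)^\vee$ is perfect by (B). The projection formula gives isomorphisms, natural in $G$,
\[
\Hom(Q,\Phi G)\simeq \mathrm H^0\bigl(Z^+,(q_*k^*Q^\vee)\otimes G\bigr)\simeq\Hom(Q',G).
\]
By Yoneda's lemma, every map $Q\to\Phi G$ factors through the perfect complex $\Phi Q'$. If $\Phi G$ is itself perfect, this applies to its identity map, so $G$ is a retract of a perfect complex and hence perfect. Thus the essential image of $\Coh(Z^+)$ meets $\Perf(H^+)$ exactly in the essential image of $\Perf(Z^+)$, and (C) shows that $\Upsilon$ is fully faithful.
\end{proof}

\section{Coherent relative singularities}

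\begin{context}
We keep Context \ref{ctx} and assume that $\Ec^+=\Ec\oplus\Lc$, with $\Lc$ a line bundle, and that $p^+=(p,s)$. We use all the notation of the introduction. Let $T:\Lc\to\Oc(1)$ be the restriction to $\Lc$ of the surjection in \eqref{euler}. Its zero scheme in $P^+$ is $P$.
\end{context}

The section $s$ is not a zero divisor on $Z$. This holds along $Z^+$ because $p^+$ is regular, and elsewhere because $s$ is invertible. In particular, $i^*$ preserves $\Coh$ and induces a dg functor $\Sing(Z)\to\Sing(Z^+)$.

\begin{thm}\label{key}
For $F\in\Coh(Z)$ there is a natural fiber sequence
\[
\Psi(F\otimes\Lc^\vee)\longrightarrow h^*g_*F\longrightarrow\Phi(i^*F),
\]
and its middle term is perfect. In particular, $\Upsilon(i^*F)\simeq\Psi(F\otimes\Lc^\vee)[1]$ in $\Sing(H^+)$.
\end{thm}

\begin{proof}
Form the cartesian square
\[
\begin{CD}
D @>{\beta}>> H^+\\
@V{\alpha}VV @VV{h}V\\
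Z @>{g}>> X.
\end{CD}
\]
On $P^+\times_XZ$ we have $p=0$, and therefore $W=sT$. The zero schemes of $sT$, $s$ and $T$ in $P^+\times_XZ$ are $D$, $B^+$ and $B$ respectively. Neither $s$ nor $T$ is a zero divisor there: the first by flatness over $Z$, the second because it is a homogeneous coordinate. We thus have an exact sequence of sheaves on $D$,
\begin{equation}\label{ses}
0\to\Oc_B\otimes\Lc^\vee\xrightarrow{\ s\ }\Oc_D\to\Oc_{B^+}\to0,
\end{equation}
which locally reads $0\to R/(T)\to R/(sT)\to R/(s)\to0$.

Apply $\beta_*(\alpha^*F\otimes-)$ to \eqref{ses}. The pair $(\alpha,\beta)$ restricts to $(\pi,j)$ on $B$ and to $(i\circ q,k)$ on $B^+$. By the projection formula, we obtain a fiber sequence
\[
j_*\pi^*(F\otimes\Lc^\vee)\to\beta_*\alpha^*F\to k_*q^*i^*F .
\]
The square is Tor-independent, since $W:\Oc_{P^+}(-1)\to\Oc_{P^+}$ is an $X$-flat resolution of $\Oc_{H^+}$ and remains injective on $P^+\times_XZ$. Hence $\beta_*\alpha^*F\simeq h^*g_*F$. Finally, $g_*F$ is perfect because $X$ is regular, and so is its pullback.
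\end{proof}

We can now deduce the main result.

\begin{cor}[Pippi]\label{main}
The equivalence $\Upsilon$ extends to an equivalence of exact sequences in $\dgcat$:
\[
\begin{CD}
\langle i^*\Sing(Z)\rangle @>>> \Sing(Z^+) @>>> \Singc(Z,s)\\
@VV{\simeq}V @V{\Upsilon}V{\simeq}V @VV{\simeq}V\\
\Sing_H(H^+) @>>> \Sing(H^+) @>>> \Sing(H^+-H).
\end{CD}
\]
\end{cor}

\begin{proof}
The top row is exact by definition and the bottom row by Lemma \ref{loc}. The middle arrow is an equivalence by Theorem \ref{orlov}. It suffices to show that it matches the two subcategories on the left.

The subcategory $\langle i^*\Sing(Z)\rangle$ is generated by the objects $i^*F$, with $F$ coherent on $Z$. By Theorem \ref{key}, and because $\Lc$ is invertible, its image under $\Upsilon$ is the subcategory generated by the sheaves $\Psi F$. Since $H\cap B^+=P\times_XZ^+\subseteq B\subseteq H$, Proposition \ref{gen} applies with $(A,C,Y)=(H,B,Z)$. It shows that this subcategory is $\Sing_H(H^+)$.
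\end{proof}

\begin{rmk}
Two further descriptions of the bottom row appear in \cite{pi23}. First, let $r:H\to H^+$ be the inclusion. The sheaves $r_*M$, with $M$ coherent on $H$, lie in $\Sing_H(H^+)$ and include the generators $\Psi F$. So the subcategory they generate, denoted there by $\langle r_*\Sing(H)\rangle$, is $\Sing_H(H^+)$. Second, $H^+-H$ is the zero scheme of $W$ in the regular scheme $\Vc=P^+-P$. As $\Sing(\Vc)\simeq0$, we get
\[
\Singc(Z,s)\simeq\Sing(\Vc,W_{|\Vc}):=\operatorname{Ker}\bigl(\Sing(H^+-H)\to\Sing(\Vc)\bigr).
\]
\end{rmk}

\begin{rmk}\label{derived}
Zero loci are derived in \cite{pi23}, but this does not change the statement. The derived zero loci of $p^+$ and $W_{p^+}$ are classical, by hypothesis and by Lemma \ref{geom}. That of $W_p$ enters the diagram only through its underlying set. The derived zero locus $\widetilde Z$ of $p$ can differ from $Z$. However, $p$ is regular at the points of $Z^+$, so $\widetilde Z$ and $Z$ agree in a neighbourhood of $Z^+$. Since $\Coh(\widetilde Z)$ is generated by the coherent sheaves on $Z$, pulling back from $\widetilde Z$ or from $Z$ generates the same subcategory of $\Sing(Z^+)$.
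\end{rmk}

\section{Applications}

Theorem \ref{key} also gives the comparison of adjunctions in \cite[Theorem 2.10]{pi23}. Assume that $m\geq1$ and that $p$ is regular as well. Theorem \ref{orlov}, applied to $p$, provides an equivalence $\Upsilon_p:\Sing(Z)\to\Sing(H)$. By Lemma \ref{geom}, applied to $p$, the pair $(T,W)$ is a regular sequence at each point of $H$. So $H$ is an effective Cartier divisor in $H^+$, and the adjunction $(r_*,r^!)$ passes to the dg categories of singularities.

\begin{cor}
Under these assumptions,
\[
r_*\circ\Upsilon_p\simeq\Upsilon\circ i^*(-\otimes\Lc)[-1],
\qquad
r^!\circ\Upsilon\simeq\Upsilon_p\circ\bigl(i_*(-)\otimes\Lc^\vee\bigr)[1].
\]
\end{cor}

\begin{proof}
The embedding $j$ factors through $r$, so $\Psi$ induces $r_*\circ\Upsilon_p$. The first equivalence is then Theorem \ref{key}. The second follows by taking right adjoints.
\end{proof}

\begin{ex}
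Let $f_1,\dots,f_m,s\in\mathbb C[x_1,\dots,x_n]$ be a regular sequence and let $Z=\Vu(f_1,\dots,f_m)\subseteq\mathbb A^n_{\mathbb C}$. Then $\Vc=\mathbb A^{n+m}_{\mathbb C}$, with additional coordinates $y_1,\dots,y_m$. In terms of matrix factorizations (\cite[Theorem 2.7]{ep15}), the right column of Corollary \ref{main} is the Morita equivalence
\[
\MF^{\mathrm{coh}}(Z,s)\simeq\MF\bigl(\mathbb A^{n+m}_{\mathbb C},\,s+f_1y_1+\dots+f_my_m\bigr).
\]
This is the equivalence from which Hochschild and periodic cyclic homology are computed in \cite[\S4]{pi23}. The computation of $\ell$-adic cohomology given there starts from the general form of the right column.
\end{ex}

\begin{thebibliography}{ADS15}

\bibitem[ADS15]{ads15} N.~Addington, W.~Donovan, E.~Segal, \emph{The Pfaffian-Grassmannian equivalence revisited}, Algebr. Geom. 2 (2015), 332--364.

\bibitem[Bu21]{bu21} R.-O.~Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.

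\bibitem[BW15]{bw15} J.~Burke, M.~E.~Walker, \emph{Matrix factorizations in higher codimension}, Trans. Amer. Math. Soc. 367 (2015), 3323--3370.

\bibitem[Ch10]{ch10} X.-W.~Chen, \emph{Unifying two results of Orlov on singularity categories}, Abh. Math. Semin. Univ. Hambg. 80 (2010), 207--212; arXiv:1002.3467.

\bibitem[EP15]{ep15} A.~I.~Efimov, L.~Positselski, \emph{Coherent analogues of matrix factorizations and relative singularity categories}, Algebra Number Theory 9 (2015), 1159--1292.

\bibitem[Ei80]{ei80} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. 260 (1980), 35--64.

\bibitem[Hi17]{hi17} Y.~Hirano, \emph{Derived Kn\"orrer periodicity and Orlov's theorem for gauged Landau--Ginzburg models}, Compos. Math. 153 (2017), 973--1007; arXiv:1602.04769.

\bibitem[Is13]{is13} M.~U.~Isik, \emph{Equivalence of the derived category of a variety with a singularity category}, Int. Math. Res. Not. (2013), no.~12, 2787--2808.

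\bibitem[KS06]{ks06} M.~Kashiwara, P.~Schapira, \emph{Categories and sheaves}, Grundlehren Math. Wiss. 332, Springer, 2006.

\bibitem[Mi91]{mi91} J.~Miyachi, \emph{Localization of triangulated categories and derived categories}, J. Algebra 141 (1991), 463--483.

\bibitem[Or04]{or04} D.~Orlov, \emph{Triangulated categories of singularities and D-branes in Landau--Ginzburg models}, Proc. Steklov Inst. Math. 246 (2004), 227--248.

\bibitem[Or06]{or06} D.~Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. 197 (2006), 1827--1840; arXiv:math/0503630.

\bibitem[Or11]{or11} D.~Orlov, \emph{Formal completions and idempotent completions of triangulated categories of singularities}, Adv. Math. 226 (2011), 206--217.

\bibitem[Pi23]{pi23} M.~Pippi, \emph{On some (co)homological invariants of coherent matrix factorizations}, J. Noncommut. Geom. 17 (2023), 1299--1334. Statement numbers refer to arXiv:2011.14740.

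\bibitem[Qu73]{qu73} D.~Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[Sh12]{sh12} I.~Shipman, \emph{A geometric approach to Orlov's theorem}, Compos. Math. 148 (2012), 1365--1389.

\bibitem[TT90]{tt90} R.~W.~Thomason, T.~Trobaugh, \emph{Higher algebraic K-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Progr. Math. 88, Birkh\"auser, 1990, 247--435.

\end{thebibliography}

\end{document}
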